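\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Hk}{\mathfrak{H}^*}
\newcommand{\In}{\mathscr{I}}
\newcommand{\GQ}{\mathscr{G}_{\Q_p}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\Qb}{\overline{\Q}_p}
\newcommand{\Gb}{\overline{\G}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dia}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
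\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\spe}{sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}

\title[Hida families and the Igusa tower]{Hida Families and the Igusa Tower:
a short proof of the $\Lambda$-adic structure and comparison theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cais's structure theorem for the ordinary $\Lambda$-adic
Dieudonn\'e module of the tower $X_1(Np^r)$. From it we deduce his theorem on the
associated $(\varphi,\Gamma)$-module and his comparisons with de Rham and \'etale
cohomology, under the original hypotheses. The analysis of the bad fibers of modular
curves is replaced by a comparison of ranks on a smooth model whose special fiber is a
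single affine Igusa curve. Hida's freeness and control theorems are not assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Hida \cite{Hi86} proved that the ordinary \'etale cohomology of the tower of modular
curves $X_1(Np^r)$ is finite free over the Iwasawa algebra $\Lambda$, and that it
determines the ordinary cohomology at each finite level. Mazur and Wiles
\cite{MW83,MW84,MW86} described the local Galois action at $p$ in terms of Igusa curves
(see also Tilouine \cite{Ti}), and Ohta \cite{Oh} found a $\Lambda$-adic Hodge--Tate
comparison. Cais \cite{Ca1,Ca2} then constructed de Rham, Dieudonn\'e and crystalline
versions of Hida's module, proved that they are free and controlled, and compared them
integrally. In related work, Hida \cite{Hi14} controls the underlying tower of
$p$-divisible groups for $p\ge5$, and Wake \cite{Wa} treats the \'etale theory through the
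$p$-adic \'etale cohomology of special fibers.

Cais works with the Katz--Mazur model of $X_1(Np^r)$, whose special fiber is a union of
many Igusa curves. Using Ulmer's formulas for $U_p$ on the components and Rosenlicht's
description of the dualizing sheaf, he shows that two components carry all the ordinary
cohomology. Freeness comes from Nakajima's equivariant Deuring--Shafarevich formula. It is
transported to Dieudonn\'e modules by theorems of Raynaud and Oda and an inductively
defined tower of quotients of the Jacobians. The de Rham comparison uses, in addition,
canonical extensions of N\'eron models.

Our proof needs none of these tools. Let $\G$ be the $p$-divisible group to be studied at
level $Np^r$, and let $\sigma$ be the $p$-rank of the part of the Igusa Jacobian with
nontrivial tame character. We show that
\begin{equation}\label{squeeze}
 \tfrac12\hgt\G\ \le\ \sigma\ \le\ \hgt\G^{\et}\ \le\ \tfrac12\hgt\G .
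\end{equation}
The first inequality comes from reducing $q$-expansions modulo $p$, the second from
reducing divisors, and the third from the Weil pairing. So $\G$ is ordinary, and one Igusa
curve accounts for its entire \'etale part. The other components never have to be
examined. Freeness then follows from Hilbert's Theorem 90 and Tsen's theorem.

\subsection{Results}\label{results}

Fix a prime $p>2$ and an integer $N\ge1$ prime to $p$ with $Np>4$. Put
$K_r=\Q_p(\mu_{p^r})$ and $R_r=\Z_p[\mu_{p^r}]$ for $1\le r\le\infty$, and
$\Gamma=\Gal(K_\infty/\Q_p)$. Let $\chi$ be the cyclotomic character and
$\In\subset\GQ=\Gal(\Qb/\Q_p)$ the inertia group. Write $\Delta_r=1+p^r\Z_p$,
$\Delta=\Delta_1$, $\Lambda_A=\varprojlim A[\Delta/\Delta_r]$ and $\Lambda=\Lambda_{\Z_p}$.

Let $X_r/\Q$ classify generalized elliptic curves $E$ with an embedding
$\iota:\mu_{Np^r}\hookrightarrow E^{\mathrm{sm}}$ meeting every component. Let $J_r$ be its
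Jacobian, and let $\rho:X_r\to X_s$, for $s\le r$, be given by restricting $\iota$. The
$p$-adic algebra $\Hk$ of transposed Hecke operators acts on the groups $J_r[p^\infty]$
compatibly with $\rho^*$, and is a $\Lambda$-algebra through the diamond operators. Let
$e^*$ be the ordinary idempotent of $U_p^*$, and set
\[
 f'=1-\frac1{p-1}\sum_{a\in\mu_{p-1}}\dia a,\qquad e=f'e^* .
\]
(This $e$ is the ${e^*}'$ of \cite{Ca2}.) The group $eJ_r[p^\infty]$ extends to a
$p$-divisible group $\G_r$ over $R_r$, with special fiber $\Gb_r$ over $\F_p$. A superscript
$\star$ will stand for the \'etale quotient ($\et$), the multiplicative part ($\mm$), or the
whole group. With $\D$ the contravariant Dieudonn\'e module, put
$\D_\infty^\star=\varprojlim\D(\Gb_r^\star)$. This $\Lambda$-module carries linear actions
of $F$, $V$, $\Hk$ and $\Gamma$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2.1]{Ca2}}]\label{A}
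Let $d'=\sum_{\kappa=3}^p\dim_{\F_p}S_\kappa(\Gamma_1(N);\F_p)^{\ord}$. There is a
canonical, canonically split exact sequence
\begin{equation}\label{Dseq}
 0\to\D_\infty^{\et}\to\D_\infty\to\D_\infty^{\mm}\to0
\end{equation}
of free $\Lambda$-modules of ranks $d'$, $2d'$, $d'$, and
$\D_\infty^\star\otimes_\Lambda\Z_p[\Delta/\Delta_r]\simeq\D(\Gb_r^\star)$ for all $r$.
All these maps respect $F$, $V$, $\Hk$ and $\Gamma$. The summands $\D_\infty^{\et}$ and
$\D_\infty^{\mm}$ are the largest submodules on which $F$ and $V$, respectively, are
bijective. On $\D_\infty^{\et}$ we have $U_p^*=F$, and $\Gamma$ acts trivially. On
$\D_\infty^{\mm}$ we have $U_p^*=\dia p_NV$, and $\Gamma$ acts by $\dia\chi^{-1}$.
\end{theorem}

For the crystalline version, let $\Sg_r=\Z_p[\![u_r]\!]$, with $\varphi(1+u_r)=(1+u_r)^p$ and
$\gamma(1+u_r)=(1+u_r)^{\chi(\gamma)}$. Form $\Sg_\infty=\bigcup\Sg_r$ by setting
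$u_r=\varphi(u_{r+1})$, and put $\xi=\varphi(u_1)/u_1$. Using the Cais--Lau functor $\M_r$
recalled in \S\ref{pdiv}, define
$\M_\infty^\star=\varprojlim\bigl(\M_r(\G_r^\star)\otimes_{\Sg_r}\Sg_\infty\bigr)$.

\begin{theorem}[{\cite[Theorem 1.2.9]{Ca2}}]\label{B}
There is a canonical exact sequence
\begin{equation}\label{Mseq}
 0\to\M_\infty^{\et}\to\M_\infty\to\M_\infty^{\mm}\to0
\end{equation}
of free $\Lambda_{\Sg_\infty}$-modules of ranks $d'$, $2d'$, $d'$. It has a linear action of
$\Hk$, commuting with semilinear actions of $\Gamma$, $F$ and $V$ that satisfy
\[
 FV=\xi,\quad VF=\varphi^{-1}(\xi),\quad F\gamma=\gamma F,\quad
 V\gamma=\varphi^{-1}(\xi/\gamma\xi)\,\gamma V .
\]
Its base change to $\Sg_\infty[\Delta/\Delta_r]$ is the sequence formed by the
$\M_r(\G_r^\star)\otimes_{\Sg_r}\Sg_\infty$, with all these structures.
\end{theorem}

Fix compatible primitive $p^r$-th roots of unity $\varepsilon=(\varepsilon^{(r)})_r$, and let
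$\At=W(\mathbf C_p^\flat)$. We regard $\Sg_\infty$ as a subring of $\At$ through
$u_r=\varphi^{-r}([\varepsilon]-1)$. Define $\tau:\Sg_\infty\to\Z_p$ and
$\theta:\Sg_\infty\to R_\infty$ by $\tau(u_r)=0$ and $\theta(u_r)=\varepsilon^{(r)}-1$. Let
$H=\varprojlim eH^1_{\et}(X_{r,\Qb},\Z_p)$ be Hida's module, and let
\begin{equation}\label{Hodge}
 0\to eH^0(\omega)\to eH^1_{\dR}\to eH^1(\mathscr O)\to0
\end{equation}
be the $\Lambda_{R_\infty}$-adic Hodge filtration of \cite{Ca1}, whose definition is recalled
in \S\ref{dRsec}.

\begin{theorem}[{\cite[Theorems 1.2.4, 1.2.12, 1.2.13]{Ca2}}]\label{C}
There are canonical isomorphisms of exact sequences as follows. They are equivariant for
$\Hk$ and for $\Gamma$ or, in \textup{(3)}, for the diagonal action of $\GQ$.
\begin{enumerate}
\item The sequence \eqref{Hodge} is the base change to $\Lambda_{R_\infty}$ of the split
sequence $0\to\D_\infty^{\mm}\to\D_\infty\to\D_\infty^{\et}\to0$.
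\item The base change of \eqref{Mseq} along $\tau$ is \eqref{Dseq}, compatibly with $F$ and
$V$. Its base change along $\theta\varphi$ is the sequence
$0\to eH^1(\mathscr O)\to eH^1_{\dR}\to eH^0(\omega)\to0$ given by the splitting in
\textup{(1)}.
\item The base change of \eqref{Mseq} along $\varphi:\Lambda_{\Sg_\infty}\to\Lambda_{\At}$ is
\[
 \bigl(0\to H^{\In}\to H\to H/H^{\In}\to0\bigr)\otimes_\Lambda\Lambda_{\At}.
\]
Here $F\otimes\varphi$ corresponds to $1\otimes\varphi$, and $V\otimes\varphi^{-1}$ to
$1\otimes\xi\varphi^{-1}$. In particular
$H\simeq(\M_\infty\otimes_\varphi\Lambda_{\At})^{F\otimes\varphi=1}$.
\end{enumerate}
\end{theorem}

The freeness and control of $H$, $H^{\In}$ and $H/H^{\In}$ are proved on the way
(Theorem \ref{etale}). We do not revisit the other complements in \cite{Ca2}, such as the
$\Lambda$-adic duality pairings and the splitting criterion.

\subsection{Overview of the article}

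Section \ref{prelim} states the results we quote and proves three elementary lemmas.
Apart from standard facts on curves and $p$-divisible groups, we quote only what is needed
to define the objects in the theorems. These are the good reduction theorem for $\G_r$, the
Cais--Lau functor with its finite-level comparisons for $\M_\infty$, and the de Rham
lattices for \eqref{Hodge}. All three are also external inputs to \cite{Ca2}, and the last
two play no part in Theorem \ref{A}. The Igusa tower is treated in \S\ref{igusa}, and
\eqref{squeeze} is proved in \S\ref{BT}. The theorems are deduced in
\S\S\ref{Dsec}--\ref{Msec}.

Several ingredients are old. The identification of $\Gb_r^{\et}$ with part of an Igusa
Jacobian is due to Mazur and Wiles \cite{MW84}, and in the sharp form used here to Cais
\cite{Ca2}. The Iwasawa theory of the Igusa tower goes back to \cite{MW83}, and
\S\ref{igusa} is the classical cohomological argument for class groups in cyclic extensions
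(compare \cite{Iw}). Reducing weight two forms to differentials on an Igusa curve, where
$U_p$ becomes the Cartier operator, is an idea of Serre, used in \cite{Gr} and \cite{Ca1}.
Factoring a power of $U_p^*$ through an abelian variety with good reduction is a device
found in \cite{Ca2}, and Lemma \ref{tower} is a variant of the tower formalism of
\cite{Ca1}. What we have not found in the literature is the argument of \S\ref{BT}, which
splits the specialization map on the smooth model and then closes the chain
\eqref{squeeze}.

\subsection{Notation}

Let $O$ be the valuation ring of $\Qb$ and $k$ its residue field. Fix an arithmetic
Frobenius $\phi\in\GQ$ with $\chi(\phi)=1$, and write $\lambda(T)$ for the unramified
character sending $\phi$ to $T$.

Correspondences act covariantly on divisors, hence on $J_r$, and then on cohomology by
functoriality. Thus $U_p(E,\iota)=\sum_C(E/C,\iota\bmod C)$, summed over the subgroups
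$C\ne\iota(\mu_p)$ of order $p$, and $U_p^*$ is the transpose. The diamond operator $\dia a$
multiplies $\iota|_{\mu_{p^r}}$ by $a^{-1}$, and $\dia b_N$ multiplies $\iota|_{\mu_N}$ by
$b^{-1}$. Modular forms over $\F_p$ are those of Katz.

\section{Towers, Modular Curves and $p$-divisible Groups}\label{prelim}

\subsection{Towers of modules}

Let $A$ be a local ring of residue characteristic $p$. A \emph{tower} over $A$ is a
projective system $(M_r)_{r\ge1}$ of $A[\Delta/\Delta_r]$-modules that are finite free over
$A$. We call it \emph{free of rank $d$} if each $M_r$ is free of rank $d$ over
$A[\Delta/\Delta_r]$ and the transition maps are surjective.

\begin{lemma}\label{tower}
Let $(M_r)$ be a tower over $A$ with limit $M_\infty$, and let $A\to A'$ be a ring map.
\begin{enumerate}
\item If $A\to A'$ is a local map of local rings, then $(M_r)$ is free of rank $d$ if and
only if $(M_r\otimes_AA')$ is.
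\item If $(M_r)$ is free of rank $d$, then $M_\infty$ is free of rank $d$ over $\Lambda_A$,
and
\[
 M_\infty\otimes_{\Lambda_A}A[\Delta/\Delta_r]\simeq M_r,\qquad
 M_\infty\otimes_{\Lambda_A}\Lambda_{A'}\simeq\varprojlim(M_r\otimes_AA').
\]
A short exact sequence of free towers remains exact in the limit.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $A[\Delta/\Delta_r]$ is local, with the same residue field as $A$. The module $M_r$
is free of rank $d$ exactly when it has $A$-rank $dp^{r-1}$ and is generated by $d$
elements. By Nakayama's lemma, generation and surjectivity can be tested over the residue
field, or over any extension of it. This gives (1). In (2), the surjection
$M_{r+1}\otimes A[\Delta/\Delta_r]\to M_r$ of free modules of equal rank is bijective, so
every basis of $M_r$ lifts to one of $M_{r+1}$. The tower is therefore isomorphic to
$(A[\Delta/\Delta_r]^d)_r$, for which the assertions are clear. Exactness in the limit
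follows from the surjectivity of the transition maps.
\end{proof}

\subsection{Modular curves and Igusa curves}\label{curves}

We use four classical facts.

\smallskip
(a) \emph{The smooth model} (\cite[\S9.3]{DI}, \cite[Chapter 12]{KM}). Over $\Z_p$, the moduli
problem defining $X_r$ is represented by a smooth separated curve $\Y_r$, which is not
proper. Its generic fiber is $X_{r,\Q_p}$, and the cusp $\infty$ is a section with formal
parameter $q$. The maps $\rho$ and the diamond operators are defined on these models. The
special fiber $I_r^\circ$ is geometrically irreducible, and $\rho:I_r^\circ\to I_s^\circ$ is an
\'etale Galois cover with group $\Delta_s/\Delta_r$. The smooth compactification of
$I_r^\circ$ is the Igusa curve $I_r$. The added points are the supersingular ones, and each is
fixed by $\dia a$ for all $a\in\Z_p^\times$.

\smallskip
(b) \emph{The Atkin--Lehner involution.} For a primitive $Np^r$-th root of unity $\zeta$, put
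$w(E,\iota)=(E/\operatorname{im}\iota,\ \zeta\mapsto Q)$, where the Weil pairing of
$\iota(\zeta)$ and $Q$ is $\zeta$. Conjugation by $w$ exchanges each Hecke or diamond operator
with its transpose. The class of $Q$ does not depend on $\zeta$, so on $\Qb$-points
\begin{equation}\label{wgal}
 gwg^{-1}=\nu(g)\,w\quad(g\in\GQ),\qquad\text{where }\nu=\dia\chi\,\lambda(\dia p_N).
\end{equation}

\smallskip
(c) \emph{Newforms.} Let $f$ be a newform of weight two whose level has $p$-part $p^i$ and
whose character has conductor with $p$-part $p^c$. If $0<c<i$, then $a_p(f)=0$
\cite[Theorem 4.6.17]{Mi}. If $0<c=i$, then the abelian variety $A_f$ has good reduction over
$K_i$ \cite[Chapter 3, \S2, Proposition 2]{MW84}.

\smallskip
(d) \emph{The Cartier operator} \cite[\S\S10--11]{Se}. On a smooth, proper, geometrically
connected curve $I/\F_p$, the Cartier operator $\mathcal C$ is given in any local parameter
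$z$ by $\sum a_nz^n\,dz/z\mapsto\sum a_{np}^{1/p}z^n\,dz/z$. If $H^0(I,\Omega^1)^{\ord}$ is the
summand on which $\mathcal C$ is bijective, then $d\log$ gives an isomorphism
\[
 \Pic(I_k)[p]\otimes_{\F_p}k\simeq H^0(I,\Omega^1)^{\ord}\otimes_{\F_p}k
\]
compatible with automorphisms of $I$.

\smallskip
The first lemma below is due to Serre; see \cite[\S12.8]{KM} and \cite[\S5]{Gr}. The second
is also well known.

\begin{lemma}\label{serre}
The space $f'H^0(I_1,\Omega^1)^{\ord}$ has dimension $d'$.
\end{lemma}

\begin{proof}
Add a full level $\ell$ structure, with $\ell\ge3$ prime to $Np$. The Igusa curve is then the
cover of degree $p-1$ of the modular curve of prime-to-$p$ level obtained by extracting a
$(p-1)$-st root $\alpha$ of the Hasse invariant. It is totally ramified at the supersingular
points, where $\alpha$ has simple zeros, and is \'etale elsewhere. For $2\le\kappa\le p$, the
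map $f\mapsto f/\alpha^{\kappa-2}$ followed by Kodaira--Spencer identifies meromorphic forms of
weight $\kappa$ with a $\mu_{p-1}$-eigenspace of meromorphic differentials. Each eigenspace
occurs once, and $\kappa=2$ gives the trivial one. At a supersingular point the differential
has order $(p-1)\ord(f)+p-\kappa$. Since $0\le p-\kappa<p-1$, it is everywhere regular exactly
when $f$ is a holomorphic cusp form.

The cover that forgets the level $\ell$ structure is tame, because for $Np>4$ no pair
$(E,\iota|_{\mu_N})$ has an automorphism of order $p$. Taking invariants therefore gives
\[
 H^0(I_1,\Omega^1)\simeq\bigoplus_{\kappa=2}^pS_\kappa(\Gamma_1(N);\F_p).
\]
As $\alpha$ has $q$-expansion $1$, the operator $\mathcal C$ corresponds to $T_p=U_p$. Finally,
$f'$ removes the summand $\kappa=2$.
\end{proof}

\begin{lemma}\label{inj}
The map $\rho^*:J_r[p]\to J_{r+1}[p]$ is injective.
\end{lemma}

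\begin{proof}
Put $m=Np^r$. Over $\mathbf C$, an element of the kernel is a character
$\Gamma_1(m)\to\mu_p$ that kills $\Gamma_1(mp)$ and all parabolic elements. A coset in
$\Gamma_1(m)/\Gamma_1(mp)$ is determined by its first column $(1+mx,my)$ modulo $mp$, with
$(x,y)\in\F_p^2$. The parabolic elements
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\m&1\end{smallmatrix}\right)$ send $(x,y)$ to $(x+y,y)$ and
$(x,y+1)$. They generate a transitive group, so the character is trivial.
\end{proof}

\subsection{Dieudonn\'e modules and $(\varphi,\Gamma)$-modules}\label{pdiv}

Let $\G$ be a $p$-divisible group over $R_r$ with a descent of its generic fiber to $\Q_p$.
Write $T\G$ for its Tate module and $H(\G)=\Hom(T\G,\Z_p)$. By Tate \cite{Ta}, homomorphisms
of generic fibers extend uniquely over $R_r$. In particular $\Gamma$ acts semilinearly on $\G$,
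and hence linearly on $\D(\Gb)$.

We have $T\G^{\et}=\Hom_k(\Q_p/\Z_p,\Gb^{\et})$ and
$T\G^{\mm}(-1)=\Hom_k(\mu_{p^\infty},\Gb^{\mm})$. Applying $\D$ to these homomorphisms gives
functorial isomorphisms
\begin{equation}\label{unit}
\begin{aligned}
 \D(\Gb^{\et})\otimes W(k)&\simeq H(\G^{\et})\otimes W(k),
   & F\otimes1&\leftrightarrow\phi^{-1}\otimes1,\\
 \D(\Gb^{\mm})\otimes W(k)&\simeq H(\G^{\mm})(1)\otimes W(k),
   & V\otimes1&\leftrightarrow\phi\otimes1 .
\end{aligned}
\end{equation}
The first correspondence of operators says that the Frobenius endomorphism of an \'etale
group acts on its $k$-points as $\phi$. The second is its Cartier dual. By functoriality both
isomorphisms are $\In$-equivariant, with $\In$ acting on the left through $\Gamma$.

Write $\D(\G)_{R_r}$ for the value on $R_r$ of the Dieudonn\'e crystal of $\G\bmod p$. It has a
Hodge filtration $\Fil=\omega_\G$. For an abelian scheme $\mathcal A/R_r$ there is a functorial
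filtered isomorphism $\D(\mathcal A[p^\infty])_{R_r}\simeq H^1_{\dR}(\mathcal A/R_r)$,
compatible with base change \cite{BBM}.

The next theorem supplies the functor $\M_r$. We use the normalization of
\cite[\S2.3]{Ca2}.

\begin{theorem}[Cais--Lau \cite{CL}]\label{CL}
There is an exact contravariant functor $\G\mapsto\M_r(\G)$ to finite free $\Sg_r$-modules with
commuting semilinear actions of $\varphi$ and $\Gamma$, such that the linearization of
$\varphi$ has cokernel killed by $\xi$. There are functorial isomorphisms
\[
 \M_r(\G)\otimes_\tau\Z_p\simeq\D(\Gb),\quad
 \M_r(\G)\otimes_{\theta\varphi}R_r\simeq\D(\G)_{R_r},\quad
 \M_r(\G)\otimes_\varphi\At\simeq H(\G)\otimes_{\Z_p}\At .
\]
They are Galois equivariant, and the first and third respect Frobenius. The functor and the
isomorphisms are compatible with base change from $R_r$ to $R_{r+1}$.
\end{theorem}

\section{Ordinary $\Lambda$-adic Cohomology}

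\subsection{Class groups in the Igusa tower}\label{igusa}

For an abelian group $M$ with an action of $\mu_{p-1}$, put $M^\sharp=f'(M\otimes\Z_{(p)})$. This
functor is exact and kills trivial modules. It thus kills degrees and, by (a), divisors
supported at supersingular points. Hence
\[
 P_r:=\Pic(I^\circ_{r,k})^\sharp=\Pic(I_{r,k})^\sharp=f'\Pic^0(I_{r,k})[p^\infty],
\]
where the last equality holds because $\Pic^0(I_{r,k})$ is a torsion group. In particular
$P_r\simeq(\Q_p/\Z_p)^{\sigma_r}$, and by (d)
\begin{equation}\label{sigma}
 \sigma_r=\dim f'H^0(I_r,\Omega^1)^{\ord}.
\end{equation}

\begin{proposition}\label{free}
The maps $\rho^*:P_s\to P_r$ are injective, and $P_r[p]$ is free of rank $d'$ over
$\F_p[\Delta/\Delta_r]$.
\end{proposition}

\begin{proof}
Let $C=\Delta_s/\Delta_r$. Since $(k^\times)^\sharp=0$, the divisor sequence of $I_{r,k}$ gives
\[
 0\to(k(I_r)^\times)^\sharp\to\Div(I^\circ_{r,k})^\sharp\to P_r\to0 .
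\]
The functor $\sharp$ commutes with $H^i(C,-)$. The first term has $H^1=0$ by Hilbert's
Theorem 90 and $H^2=0$ by Tsen's theorem. The second has $H^1=0$, since $C$ acts freely on
$I_r^\circ(k)$. The invariants of these two terms are the corresponding terms at level $s$. It
follows that $P_s\simeq P_r^C$ and $H^1(C,P_r)=0$.

Now take $s=1$. Multiplication by $p$ on $P_r$ gives $H^1(C,P_r[p])=P_1/pP_1=0$. Write
$\F_p[C]=\F_p[z]/(z^{|C|})$, with $1+z$ a generator of $C$. Then $P_r[p]$ is a sum of modules
$\F_p[z]/(z^j)$. If $0<j<|C|$, the norm $z^{|C|-1}$ kills such a summand, so its $H^1$ is
nonzero. Hence $P_r[p]$ is free. Its rank is $\dim P_r[p]^C=\sigma_1$, which is $d'$ by
Lemma \ref{serre}.
\end{proof}

\subsection{The tower of Barsotti--Tate groups}\label{BT}

Put $h=(p-1)f'$ and $t=hU_p^*$. These are endomorphisms of $J_r$ over $\Q$, and $e$ is the
projector onto the part of $J_r[p^\infty]$ where $t$ is invertible. Choose $n\ge1$ so large that
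the abelian subvariety $B_r=t^nJ_r$ no longer depends on $n$. It is stable under the transposed
Hecke operators, $\rho^*B_r\subset B_{r+1}$, and $eB_r[p^\infty]=eJ_r[p^\infty]$.

Up to isogeny, $J_r$ is a product of Hecke stable factors, one for each Galois orbit of
newforms $f$, and each is a power of $A_f$. In the notation of (c), $h$ kills this factor if
$c=0$. If $0<c<i$, then $U_p$ is nilpotent on the span of the forms $f(q^m)$, so $U_p$ and its
transpose are nilpotent on the factor. Only factors with $0<c=i$ can therefore contribute to
$B_r$. So $B_r$ extends to an abelian scheme $\B_r$ over $R_r$, and $\G_r=e\B_r[p^\infty]$.

We now prove the three inequalities of \eqref{squeeze} in order.

\begin{proposition}\label{lower}
We have $\hgt\G_r\le2\sigma_r$.
\end{proposition}

\begin{proof}
Let $S=H^0(\Y_r,\Omega^1_{\Y_r/\Z_p})$. The special fiber of $\Y_r$ is integral and meets the
section $\infty$. So $S$ is the lattice of differentials in $H^0(X_{r,\Q_p},\Omega^1)$ with
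integral $q$-expansion, and $S/pS$ embeds in $H^0(I_r^\circ,\Omega^1)$. The formula
\[
 U_p\Bigl(\sum a_mq^m\,dq/q\Bigr)=\sum a_{mp}q^m\,dq/q
\]
shows that $U_p$ preserves $S$ and reduces to $\mathcal C$.

Let $S'$ be the summand of $S$ on which $hU_p$ is invertible. The height of $\G_r$ is the number
of unit eigenvalues on $T_pJ_r$ of $t$, or equally of its transpose $hU_p$. This endomorphism is
defined over $\Q$, so by the Hodge decomposition its characteristic polynomial on $T_pJ_r$ is
the square of that on $S$. Thus $\hgt\G_r=2\dim S'/pS'$.

Let $\eta\in S'/pS'$. Since $\mathcal C$ permutes this finite set, a positive power of
$\mathcal C$ fixes $\eta$. But $\mathcal C$ creates no poles, does not worsen simple poles, and
lowers the order of every multiple pole. So $\eta$ has at most simple poles on $I_r$. Its
residues vanish, because $\eta=f'\eta$ and $\mu_{p-1}$ fixes each supersingular point. Hence
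$S'/pS'\subset f'H^0(I_r,\Omega^1)^{\ord}$, and \eqref{sigma} gives the result.
\end{proof}

For a finite extension $L/\Q_p$, the scheme $\Y_{r,O_L}$ is regular and its special fiber is a
principal prime divisor. So $\Pic(X_{r,L})=\Pic(\Y_{r,O_L})$, and restriction to the special
fiber defines a homomorphism
\[
 \spe:J_r(\Qb)\to\Pic(I^\circ_{r,k}).
\]
On divisors, it reduces the points that lie in $\Y_r(O)$ and discards the others. By
construction it commutes with $\GQ$, with the diamond operators and with $\rho^*$. It also
satisfies the following form of the Eichler--Shimura congruence.

\begin{lemma}\label{cong}
We have $\spe\circ\,U_p^*=\phi\circ\spe$.
\end{lemma}

\begin{proof}
Let $x=(E,\iota)\in X_r(\Qb)$, and suppose first that $E$ has good reduction $\overline E$. Then
$x\in\Y_r(O)$ if and only if $\overline E$ is ordinary and $\iota(\mu_{p^r})$ is the connected
part $E[p^r]^0$. Let $E'=E/\iota(\mu_p)$, and let $\psi:E'\to E$ be dual to the quotient map.
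Then
\[
 U_p^*x=\sum_{\psi\circ\iota'=\iota}(E',\iota').
\]
If one term lies in $\Y_r(O)$, so does $x$, because $\psi$ preserves connected parts.
Conversely, suppose $x\in\Y_r(O)$. Then $\psi$ is \'etale and lifts the Verschiebung
$\overline E^{(p)}\to\overline E$. It is an isomorphism on connected parts and on $N$-torsion,
so exactly one term $(E',\iota')$ lies in $\Y_r(O)$. The reduction of this $\iota'$ is the unique
lift of $\bar\iota$ through the Verschiebung. That lift is $\bar\iota^{(p)}$, since the
Verschiebung of $\mu_{Np^r}$ is the identity. In either case
$\spe(U_p^*x)=\phi(\spe x)$ as divisors.

For all remaining $x$, both sides are supported on the cusps. So
$\spe\circ\,U_p^*-\phi\circ\spe$ maps the divisible group $J_r(\Qb)$ into a finitely generated
group, and is zero.
\end{proof}

Let $s:J_r(\Qb)\to P_r$ be $\spe$ followed by the projection to $P_r$. By Lemma \ref{cong},
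\begin{equation}\label{st}
 s\circ t=\Phi\circ s,\qquad\text{where $\Phi=(p-1)\phi$ is an automorphism of $P_r$.}
\end{equation}

\begin{proposition}\label{split}
The restriction of $s$ to $eJ_r[p^\infty](\Qb)$ factors through a split surjection of abelian
groups $\Gb_r(k)\to P_r$. In particular $\sigma_r\le\hgt\G_r^{\et}$.
\end{proposition}

\begin{proof}
The inclusion $B_r\subset J_r=\Pic^0(X_r)$ is given by a line bundle on $B_r\times X_r$. Extend
it to a line bundle $\mathscr L$ on the regular scheme $\B_r\times_{R_r}\Y_{r,R_r}$. For
$b\in B_r(\Qb)=\B_r(O)$ with reduction $\bar b$, the class $\spe(b)$ is the restriction of
$\mathscr L$ to $\{\bar b\}\times I_r^\circ$. Thus $s|_{B_r}$ factors through the surjection
$\B_r(O)\to\B_r(k)$, giving a homomorphism $\bar s:\B_r(k)\to P_r$.

In the other direction, the morphism $X_r\to B_r$, $x\mapsto t^n(x-\infty)$, extends to
$\Y_{r,R_r}\to\B_r$ by the N\'eron mapping property. Its special fiber extends to $I_r$, and so
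induces a homomorphism $j:\Pic^0(I_{r,k})\to\B_r(k)$. Any $\bar x\in I_r^\circ(k)$ lifts to some
$x\in\Y_r(O)$, and \eqref{st} gives
\[
 \bar s\,j(\bar x-\infty)=s\bigl(t^n(x-\infty)\bigr)=\Phi^n(\bar x-\infty)\quad\text{in }P_r .
\]
The classes $\bar x-\infty$ generate $\Pic^0(I_{r,k})$, so $\bar s j$ restricts to the
automorphism $\Phi^n$ of the summand $P_r$. Every element of $(1-e)\B_r(k)[p^\infty]$ is killed
by a power of $t$, hence by $\bar s$. Therefore $e\,j\,\Phi^{-n}$ is a section of $\bar s$ on
$e\B_r(k)[p^\infty]=\Gb_r(k)$.
\end{proof}

\begin{theorem}\label{key}
The group $\G_r$ is ordinary, and $s$ induces isomorphisms $\Gb_r(k)\simeq P_r$ compatible with
$\Delta$ and $\rho^*$. There is an $\Hk$-linear isomorphism $H(\G_r^{\mm})\simeq T\G_r^{\et}$.
The group $\GQ$ acts
\[
 \text{on }T\G_r^{\et}\text{ by }\lambda(U_p^*),\qquad
 \text{and on }T\G_r^{\mm}\text{ by }\chi\,\dia\chi\,\lambda\bigl(\dia p_N(U_p^*)^{-1}\bigr).
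\]
\end{theorem}

\begin{proof}
Let $[x,y]\in\Z_p(1)$ be the Weil pairing of $x$ and $wy$ on $T_pJ_r$. By (b), the operators in
$\Hk$ are self-adjoint for it, so it restricts to a perfect pairing on $T\G_r$. By
\eqref{wgal},
\begin{equation}\label{pair}
 [gx,gy]=\chi(g)\,[\nu(g)x,y]\qquad(g\in\GQ).
\end{equation}
The character $\nu$ is trivial over $K_r(\mu_N)$. By Tate's theorem, the pairing therefore
identifies $\G_r$ with its Cartier dual over the integers of that field. Hence it induces a
perfect pairing between $T\G_r^{\mm}$ and $T\G_r^{\et}$, which gives the asserted isomorphism
$H(\G_r^{\mm})\simeq T\G_r^{\et}$. Together with Propositions \ref{lower} and \ref{split}, it
also gives
\[
 \hgt\G_r\le2\sigma_r\le2\hgt\G_r^{\et}=\hgt\G_r^{\et}+\hgt\G_r^{\mm}\le\hgt\G_r .
\]
So equality holds throughout, and $\G_r$ is ordinary. The kernel of the split surjection
$\Gb_r(k)\to P_r$ is divisible of corank zero, and thus vanishes.

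The resulting isomorphism $\G_r^{\et}(\Qb)=\Gb_r(k)\simeq P_r$ inherits from $\spe$ its
compatibility with $\GQ$, $\Delta$ and $\rho^*$. So $T\G_r^{\et}$ is unramified, and $\phi$ acts
on it as $U_p^*$ by Lemma \ref{cong}. The action on $T\G_r^{\mm}$ now follows from \eqref{pair}.
\end{proof}

\subsection{Families of Galois modules and Dieudonn\'e modules}\label{Dsec}

Put $H_r^\star=H(\G_r^\star)$. Then $H_r=eH^1_{\et}(X_{r,\Qb},\Z_p)$, and the maps induced by
$\rho^*$ are the trace maps. Since $\G_r$ is ordinary, there is an exact sequence of towers
\begin{equation}\label{Hseq}
 0\to H_r^{\et}\to H_r\to H_r^{\mm}\to0 .
\end{equation}

\begin{theorem}\label{etale}
The towers in \eqref{Hseq} are free of ranks $d'$, $2d'$, $d'$. The limit of \eqref{Hseq} is
$0\to H^{\In}\to H\to H/H^{\In}\to0$.
\end{theorem}

\begin{proof}
The transition maps of $(H_r^{\et})$ are surjective by Theorem \ref{key} and Proposition
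\ref{free}. Those of $(H_r)$ are surjective by Lemma \ref{inj}, and hence so are those of its
quotient $(H_r^{\mm})$.

The linear dual of a finite free module over a finite group ring is free. Thus
$H_r^{\et}/p=\Hom(P_r[p],\F_p)$ is free of rank $d'$, and by Lemma \ref{tower}(1) so is
$H_r^{\et}$. The same then holds for its dual $T\G_r^{\et}\simeq H_r^{\mm}$, and the extension
$H_r$ is free of rank $2d'$.

Finally, $\In$ acts trivially on $H_r^{\et}$, while an open subgroup of $\In$ acts on $H_r^{\mm}$
by $\chi^{-1}$. So $H_r^{\et}=H_r^{\In}$, and invariants commute with projective limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
An ordinary group over $\F_p$ splits functorially, so $\Gb_r=\Gb_r^{\mm}\times\Gb_r^{\et}$. This
gives \eqref{Dseq} and its splitting. Apply Lemma \ref{tower}(1) to $\Z_p\to W(k)$. By
\eqref{unit} and Theorem \ref{etale}, the towers $(\D(\Gb_r^{\et}))$ and $(\D(\Gb_r^{\mm}))$ are
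free of rank $d'$. Lemma \ref{tower}(2) then gives freeness and control.

The operator $F$ is bijective on $\D_\infty^{\et}$. On $\D_\infty^{\mm}$ it equals $pV^{-1}$, so
$\bigcap_iF^i\D_\infty^{\mm}=0$. This characterizes $\D_\infty^{\et}$, and the argument for $V$
is symmetric.

By Theorem \ref{key}, $\In$ acts trivially on $H_r^{\et}$, and $\phi^{-1}$ acts there as $U_p^*$.
On $H_r^{\mm}(1)$, the group $\In$ acts by $\dia\chi^{-1}$ and $\phi$ acts as
$\dia p_N^{-1}U_p^*$. Since $\In$ surjects onto $\Gamma$, the remaining assertions follow from
\eqref{unit}.
\end{proof}

\subsection{Families of de Rham lattices}\label{dRsec}

Let $\X_r$ be the regular proper Katz--Mazur model of $X_r$ over $R_r$. Let $L_r$ be the first
hypercohomology group of $\mathscr O_{\X_r}\to\omega_{\X_r/R_r}$, where the map is $d$ followed by
the canonical map from $\Omega^1$ to the dualizing sheaf. This is a lattice in
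$H^1_{\dR}(X_r/K_r)=H^1_{\dR}(J_r/K_r)$. It is self-dual for the cup product and is respected by
$\Hk$, $\Gamma$ and the trace maps. The Hodge filtration induces the exact sequence of free
modules
\[
 0\to H^0(\X_r,\omega_{\X_r/R_r})\to L_r\to H^1(\X_r,\mathscr O)\to0 ;
\]
see \cite{Ca09,Ca1}. By definition, \eqref{Hodge} is obtained by applying $e$, extending scalars
to $R_\infty$ and passing to the limit. We need no description of the special fiber of $\X_r$.

\begin{lemma}\label{dR}
The inclusion $i:B_r\to J_r$ induces a filtered isomorphism $eL_r\simeq\D(\G_r)_{R_r}$,
compatible with $\Hk$, $\Gamma$ and change of $r$.
\end{lemma}

\begin{proof}
Let $\mathcal A/R_r$ be an abelian scheme and $\beta:J_{r,K_r}\to\mathcal A_{K_r}$ a
homomorphism. As $\X_r$ is regular, the composite of $\beta$ with the Abel--Jacobi map extends
to $\X_r\to\mathcal A$ \cite[\S8.4, Corollary 6]{BLR}. Hence
$\beta^*H^1_{\dR}(\mathcal A)\subset L_r$. Apply this to $t^n:J_r\to B_r$ and to the dual
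$J_r\to B_r^\vee$ of $i$. Since $L_r$ is self-dual and $H^1_{\dR}(\B_r^\vee)$ is dual to
$H^1_{\dR}(\B_r)$, we obtain maps of lattices
\[
 (t^n)^*:H^1_{\dR}(\B_r)\to L_r,\qquad i^*:L_r\to H^1_{\dR}(\B_r).
\]
Both composites are induced by $t^n$, which is invertible on the image of $e$. So $i^*$
identifies $eL_r$ with $eH^1_{\dR}(\B_r)=\D(\G_r)_{R_r}$. The Hodge filtrations are saturated, so
all the compatibilities can be checked after inverting $p$. There they hold because $i$ is defined
over $\Q$ and commutes with the transposed Hecke operators and $\rho^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}\textup{(1)}]
Since $\G_r$ is ordinary, we have an exact sequence
\begin{equation}\label{slope}
 0\to\D(\G_r^{\et})_{R_r}\to\D(\G_r)_{R_r}\to\D(\G_r^{\mm})_{R_r}\to0,
\end{equation}
in which $\Fil=\omega_{\G_r}$ maps isomorphically onto $\omega_{\G_r^{\mm}}=\D(\G_r^{\mm})_{R_r}$.
Thus \eqref{slope} and the Hodge filtration split each other.

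\'Etale and multiplicative groups lift uniquely from the residue field, as do their
homomorphisms. So for $\star\in\{\et,\mm\}$, the group $\G_r^\star$ is canonically the base change
of the lift of $\Gb_r^\star$ to $\Z_p$. This gives
$\D(\G_r^\star)_{R_r}=\D(\Gb_r^\star)\otimes_{\Z_p}R_r$, compatibly with $\Hk$, $\Gamma$ and
change of $r$. By Lemma \ref{dR},
\[
 eL_r\simeq\bigl(\D(\Gb_r^{\mm})\oplus\D(\Gb_r^{\et})\bigr)\otimes_{\Z_p}R_r ,
\]
with the first summand giving the Hodge filtration. Extend scalars to $R_\infty$ and apply
Lemma \ref{tower}(2).
\end{proof}

\subsection{Families of $(\varphi,\Gamma)$-modules}\label{Msec}

Put $M_r^\star=\M_r(\G_r^\star)\otimes_{\Sg_r}\Sg_\infty$. By Theorems \ref{CL} and \ref{key},
these form a short exact sequence of towers over the local ring $\Sg_\infty$.

\begin{proof}[Proof of Theorem \ref{B}]
The base change of $(M_r^\star)$ along the local map $\tau$ is $(\D(\Gb_r^\star))$, which we have
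shown to be free. Lemma \ref{tower} gives exactness, freeness and control.

Since $\varphi$ is bijective on $\Sg_\infty$, the map $F=\varphi\otimes\varphi$ on $M_r^\star$ is
injective and its image contains $\xi M_r^\star$. The operator $V$ is defined by
$V(m)=F^{-1}(\xi m)$. As $F$ commutes with $\Hk$, $\Gamma$ and the transition maps, the stated
relations follow by applying $F$ to both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}\textup{(2), (3)}]
Apply Lemma \ref{tower}(2) to the free towers $(M_r^\star)$ and the three maps $\tau$,
$\theta\varphi$ and $\varphi:\Sg_\infty\to\At$. By Theorem \ref{CL}, the corresponding base
changes of $\M_\infty^\star$ are
\[
 \varprojlim\D(\Gb_r^\star),\qquad
 \varprojlim\bigl(\D(\G_r^\star)_{R_r}\otimes_{R_r}R_\infty\bigr),\qquad
 \varprojlim\bigl(H_r^\star\otimes_{\Z_p}\At\bigr).
\]
The first gives \eqref{Dseq}. The second gives the limit of \eqref{slope}, which is the splitting
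of \eqref{Hodge} constructed above. By Theorem \ref{etale} and Lemma \ref{tower}(2), the third
gives the sequence in (3).

Compatibility with $\Hk$, the Galois actions and Frobenius holds at each level. The assertions
about $V$ follow, because $V$ is determined by $F$. Indeed, $FV=\tau(\xi)=p$ after base change
along $\tau$, and $(V\otimes\varphi^{-1})(F\otimes\varphi)=\xi$ after base change along $\varphi$.
The last assertion of (3) holds because $H$ is free over $\Lambda$ and
$(\Lambda_{\At})^{\varphi=1}=\Lambda$.
\end{proof}

\end{document}
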